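\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{def*}{Definition}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sM}{\mathcal{M}}
\DeclareMathOperator{\spg}{SpG}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The Schwarz lemma and spectral gaps]{The Schwarz lemma and spectral gaps for large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu, Zhang and Zhu proved that for large $g$ and any $1\le k\le 2g-2$, some closed hyperbolic surface of genus $g$ has $\lambda_k-\lambda_{k-1}$ at least $\frac14-o(1)$. We give a short proof. The Schwarz lemma and a partition of unity yield an explicit gluing inequality, which replaces the spectral theory of degenerating surfaces. The only input beyond textbook material is the theorem of Hide and Magee on covers of cusped surfaces, which the original proof also uses.
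\end{abstract}

\maketitle

\section{Introduction}

Let $\sM_g$ be the moduli space of closed hyperbolic surfaces of genus $g\ge2$. For $X\in\sM_g$, write
\[
0=\lambda_0(X)<\lambda_1(X)\le\lambda_2(X)\le\cdots
\]
for the Laplace eigenvalues of $X$, repeated according to multiplicity.

\begin{def*}
The \emph{$k$-th spectral gap} of $X$ is $\spg_k(X)=\lambda_k(X)-\lambda_{k-1}(X)$.
\end{def*}

The purpose of this note is to give a simple proof of the main theorem of \cite{WZZ}.

\begin{theorem}[Wu--Zhang--Zhu]\label{main}
For every choice of integers $1\le\eta(g)\le 2g-2$,
\[
\liminf_{g\to\infty}\ \sup_{X\in\sM_g}\spg_{\eta(g)}(X)\ge\frac14 .
\]
\end{theorem}

The case $\eta(g)=1$ is Buser's conjecture. Hide and Magee \cite{HM} deduced it from their theorem on random covers of cusped surfaces, stated below as Theorem \ref{HM}. As in \cite{WZZ}, we take that theorem as given. It concerns neither closed surfaces nor the gaps with $k\ge 2$.

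The proof in \cite{WZZ} pinches a surface into $\eta(g)$ pieces and passes to a limit of eigenfunctions, using elliptic estimates and the convergence of degenerating hyperbolic metrics. It also relies on eigenvalue bounds of Schoen--Wolpert--Yau \cite{SWY}, Cheng \cite{Cheng}, Otal--Rosas \cite{OR} and Mondal \cite{Mondal}, and on the Handle Lemma of Buser--Burger--Dodziuk \cite{BBD}. We keep the plan of assembling $\eta(g)$ pieces with large first eigenvalue, but need none of these tools. The main step is the following inequality. Here a \emph{cusped surface} is a connected, noncompact hyperbolic surface $Y$ of finite area, and $\bar\lambda_1(Y)$ is the infimum of its nonzero spectrum.

\begin{proposition}[Gluing inequality]\label{glue}
Let $k\ge1$ and $0<\lambda\le\frac14$. Let $Y_1,\dots,Y_k$ be cusped surfaces, each with at least two cusps, such that $\bar\lambda_1(Y_i)\ge\lambda$ for all $i$ and $\sum_i|\chi(Y_i)|=2g-2$. Then for every $L>0$ there is $X\in\sM_g$ with
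\[
\lambda_{k-1}(X)\le\frac{\pi^2}{4L^2}
\qquad\text{and}\qquad
\lambda_k(X)\ge\lambda\tanh^2\frac L2-\frac{\pi^2}{4L^2}.
\]
\end{proposition}

\begin{rem*}
The errors do not depend on $g$, $k$ or the pieces. The qualitative statement as $L\to\infty$ is known: see \cite{BBD} for $k=1$, and Colbois--Courtois \cite{CC} and the Min-Max Principle of \cite{WZZ} in general. Those works treat general degenerations, whereas one explicit family is enough for us.
\end{rem*}

\subsection*{Proof sketch of Theorem \ref{main}}
We glue the pieces conformally rather than deform their metrics. This preserves Dirichlet energy, so only areas need to be compared, and the Schwarz lemma compares them. A test function is then split into a part on the pieces, controlled by $\bar\lambda_1(Y_i)$, and a part on the necks. The necks need no geometric analysis, since every annulus in a hyperbolic surface has Dirichlet spectrum at least $\frac14$. The same fact about annuli shows that two explicit punctured spheres have $\bar\lambda_1\ge\frac14$. Copies of these spheres and at most one Hide--Magee cover realize every pair $(g,k)$ with $g$ large.

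\subsection*{Plan of the paper}
Section \ref{pre} describes the gluing and supplies the pieces. Proposition \ref{glue} is proved in Section \ref{sec-glue}, and Theorem \ref{main} in Section \ref{sec-main}.

\section{Preliminaries}\label{pre}

Hyperbolic surfaces are complete and oriented, and functions are real-valued. The energy $E(u)=\int|\nabla u|^2\,dA$ depends only on the conformal class of the metric.

\subsection{Gluing along horocycles}\label{construction}
Let $Y_1,\dots,Y_k$ and $L$ be as in Proposition \ref{glue}. The number of cusps of $Y_i$ has the parity of $\chi(Y_i)$, so the total number of cusps is even. Pair a cusp of $Y_i$ with a cusp of $Y_{i+1}$ for each $i<k$, using no cusp twice, and pair the remaining cusps arbitrarily.

The cusps have disjoint neighborhoods isometric to
\[
\{z=x+iy:\ y>\tfrac12\}/(z\sim z+1)
\]
with the metric $|dz|^2/y^2$ \cite[Theorem 4.4.6]{Buser}. Define the \emph{height} $h$ to be $\log y$ where $y\ge1$ in these neighborhoods, and $0$ elsewhere. It is $1$-Lipschitz.

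Put $T=e^{2L}$. Delete $\{h>2L\}$ and, for each pair of cusps with coordinates $z$ and $z'$, join the two boundary horocycles by the holomorphic rule $z'=2iT-z$. The result is a connected closed Riemann surface $X$ with $\chi(X)=\sum_i\chi(Y_i)$, hence of genus $g$. The set $\{h>0\}\subset X$ is a disjoint union of annuli, which we call \emph{necks}.

The metrics of the $Y_i$ fit together to a continuous conformal metric $ds_0^2$ on $X$, with area element $dA_0$. On a neck,
\[
ds_0=\frac{|dz|}{\min\{y,\,2T-y\}},\qquad 1<y<2T-1,
\]
so $ds_0^2$ is smooth except on the seams $y=T$. Write the hyperbolic metric of $X$, given by uniformization, as $ds^2=w\,ds_0^2$. Its area element is $dA=w\,dA_0$.

The lower bound in the next lemma is an instance of Ahlfors' lemma \cite{Ahlfors}. The idea of comparing spectra through the Ahlfors--Schwarz lemma appears in Brooks \cite{Brooks}, and much finer estimates for glued metrics are due to Wolpert \cite{Wolpert}.

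\begin{lemma}\label{schwarz}
We have $w\ge1$ on $X$, and $w\le\coth^2(L/2)$ on $\{h\le L\}$.
\end{lemma}

\begin{proof}
Let $p$ be a minimum point of $w$. Near $p$ there is a smooth conformal metric $ds_1^2\le ds_0^2$ of curvature $-1$ with equality at $p$: take $|dz|^2/y^2$ if $p$ is on a seam, and $ds_0^2$ otherwise. Then $w_1=ds^2/ds_1^2\ge w$, with equality at $p$, so $w_1$ has a local minimum at $p$. As $ds^2$ and $ds_1^2$ both have curvature $-1$, we have $\dv\nabla\log w_1=2(w_1-1)$ in the metric $ds_1^2$. Hence $w(p)=w_1(p)\ge1$.

Now let $p\in Y_i$ satisfy $h(p)\le L$, and let $F\colon\D\to Y_i$ be a holomorphic universal covering with $F(0)=p$. Put $r=\tanh(L/2)$. The disc $\{|\zeta|<r\}$ has hyperbolic radius $L$, so $F$ maps it into $\{h<2L\}$, which is part of $X$. Thus $\zeta\mapsto F(r\zeta)$ is a holomorphic map $\D\to X$. At $0$ it multiplies hyperbolic lengths by $r\sqrt{w(p)}$, and this is at most $1$ by the Schwarz--Pick lemma.
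\end{proof}

\subsection{Eigenvalues of hyperbolic surfaces}
Buser \cite{Buser77} constructed closed surfaces with $\lambda_{2g-3}$ arbitrarily small, and Otal--Rosas \cite{OR} proved that $\lambda_{2g-2}>\frac14$ always holds. The work on $\lambda_1$ in large genus since \cite{HM} is surveyed by Petri \cite{Petri}, and a recent preprint of He--Sun--Wu \cite{HSW} obtains $\lambda_1>\frac14$ in every large genus. For fixed $k$, Wu--Zhang \cite{WZ} proved a version of Theorem \ref{main} in the thick part of $\sM_g$, by a longer argument involving Neumann eigenvalues. None of these results is used below.

For a cusped surface $Y$, the spectral theorem shows that $\bar\lambda_1(Y)\ge\lambda$ if and only if
\begin{equation}\label{poincare}
E(u)\ge\lambda\,\min_{c\in\R}\int_Y(u-c)^2\,dA\qquad\text{for all }u\in H^1(Y).
\end{equation}
The minimum is attained when $c$ is the mean of $u$. By density, it suffices to check \eqref{poincare} on $C_c^\infty(Y)$.

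The next lemma is a standard form of McKean's inequality \cite{McKean}. It also underlies the topological method of Otal--Rosas \cite{OR}.

\begin{lemma}\label{annulus}
Let $U$ be an open subset of a hyperbolic surface $S$, homeomorphic to a disc or an annulus. If $u\in H^1(S)$ is locally Lipschitz and vanishes on $\partial U$, then
\[
\int_U|\nabla u|^2\,dA\ge\frac14\int_Uu^2\,dA .
\]
\end{lemma}

\begin{proof}
The image of $\pi_1(U)$ in the Fuchsian group of $S$ is cyclic. After conjugation it is generated by a map $z\mapsto az+b$ of the upper half-plane, with $a>0$ and $b\in\R$. The vector field $V=y\,\partial_y$ is invariant under this map, so it descends to $U$. It satisfies $|V|=1$ and $\dv V=-1$. For a Lipschitz function $v$ with compact support in $U$, integration by parts gives
\[
\|v\|_2^2=-\int_Uv^2\dv V\,dA=2\int_Uv\,\langle V,\nabla v\rangle\,dA\le2\|v\|_2\|\nabla v\|_2 .
\]
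Apply this to $v=(|u|-\epsilon)_+\min\{1,(R-d(o,\cdot))_+\}$ on $U$, where $o\in S$ is fixed. Then let $R\to\infty$ and $\epsilon\to0$.
\end{proof}

Our two small pieces are
\[
P=\C\setminus\{0,1\}\qquad\text{and}\qquad Q=\C\setminus\{0,1,-1\}
\]
with their hyperbolic metrics. They have $\chi(P)=-1$ and $\chi(Q)=-2$. Both are congruence surfaces of small level, for which the following bound is classical (see \cite{Huxley}). We prove it directly. Cutting along level sets follows the spirit of \cite{OR}, and medians in Reeb trees are used, for a different purpose, in \cite{EP}.

\begin{lemma}\label{spheres}
We have $\bar\lambda_1(P)\ge\frac14$ and $\bar\lambda_1(Q)\ge\frac14$.
\end{lemma}

\begin{proof}
We check \eqref{poincare} with $\lambda=\frac14$. Any $u\in C_c^\infty(P)$ is a $C^1$ limit of Morse functions on the Riemann sphere, and both sides of \eqref{poincare} pass to this limit. So assume $u$ is such a Morse function. Collapsing each connected component of each level set to a point gives the Reeb graph of $u$. This graph is a tree, because every regular level circle separates the sphere. Let $m$ be the median of the images of $0,1,\infty$, that is, the point common to the three paths joining them in pairs. Let $K$ be the level component over $m$, and let $c=u(K)$.

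Since $K$ is connected, each component $D$ of its complement in the sphere is a disc. The image of $D$ in the tree is connected and misses $m$, so $D$ contains at most one puncture. Apply Lemma \ref{annulus} to $u-c$ on each $D\cap P$ and add. As $K$ has zero area, this gives \eqref{poincare} for $P$.

On $Q$, the reflections $z\mapsto\bar z$ and $z\mapsto-\bar z$ are commuting isometries. They split $u\in C_c^\infty(Q)$ into four parts according to parity, and the parts are orthogonal both in $L^2$ and for $E$. A part that is odd under one of the reflections vanishes on the real or the imaginary axis. These axes cut $Q$ into two discs and two punctured discs, respectively, so Lemma \ref{annulus} applies to such a part. The remaining part is invariant under $z\mapsto-z$. It is therefore pulled back from $P$ by the covering $z\mapsto z^2$, and satisfies \eqref{poincare} by the first half of the proof. Adding the four inequalities gives \eqref{poincare} for $Q$.
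\end{proof}

The large piece comes from \cite[Theorem 1.1]{HM}.

\begin{theorem}[Hide--Magee]\label{HM}
Let $Y$ be a cusped surface and $\epsilon>0$. With probability tending to $1$ as $n\to\infty$, a uniformly random degree $n$ cover of $Y$ has the same spectrum as $Y$ in $[0,\frac14-\epsilon)$, with the same multiplicities.
\end{theorem}

Take $Y=P$ and $0<\epsilon<\frac14$. By Lemma \ref{spheres}, there is $N(\epsilon)$ such that for every $n\ge N(\epsilon)$ some cover $P_n$ of $P$ satisfies
\begin{equation}\label{covers}
\chi(P_n)=-n\qquad\text{and}\qquad\bar\lambda_1(P_n)\ge\tfrac14-\epsilon .
\end{equation}
This cover is connected, since its eigenvalue $0$ is simple. It has at least three cusps, since $P$ does.

\section{Eigenvalues on the glued surface}\label{sec-glue}

We now estimate the eigenvalues of the surface $X$ built in Section \ref{construction}. The upper bound uses test functions as in \cite{Buser77}, and the lower bound uses the IMS localization formula (see \cite{Simon}).

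\begin{proof}[Proof of Proposition \ref{glue}]
Set
\[
\delta=\frac{\pi}{2L},\qquad\theta=\delta\min\{h,L\},\qquad\phi=\cos\theta,\qquad\psi=\sin\theta .
\]
Then $\psi$ vanishes outside the necks. Also $\phi=\phi_1+\dots+\phi_k$, where $\phi_i$ is supported in $Y_i\cap\{h\le L\}$ and can be viewed as a function on either $Y_i$ or $X$. We have $|\nabla\theta|\le\delta$ in the metric $ds_0^2$, and hence also in $ds^2$, because $w\ge1$.

\smallskip
\emph{The upper bound for $\lambda_{k-1}$.}
Suppose $Y_i$ has $n_i$ cusps. In each cusp, the regions $\{y>1\}$ and $\{\frac12<y<1\}$ both have $dA_0$-area $1$. The gradient of $\phi_i$ vanishes outside the regions of the first kind, and $\phi_i=1$ on those of the second kind. Therefore
\[
E(\phi_i)\le\delta^2n_i\le\delta^2\int\phi_i^2\,dA_0\le\delta^2\int_X\phi_i^2\,dA .
\]
The $k$ functions $\phi_i$ have disjoint supports, so $\lambda_{k-1}(X)\le\delta^2$ by min-max.

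\smallskip
\emph{The lower bound for $\lambda_k$.}
Eigenfunctions for $\lambda_0(X),\dots,\lambda_k(X)$ span a space of dimension $k+1$. It contains some $f\ne0$ satisfying the $k$ linear conditions $\int\phi_if\,dA_0=0$. Each $\phi_if$ is then a compactly supported Lipschitz function of mean zero on $Y_i$. By \eqref{poincare} and Lemma \ref{schwarz},
\[
E(\phi f)\ge\lambda\int(\phi f)^2\,dA_0\ge\lambda\tanh^2\frac L2\int_X(\phi f)^2\,dA .
\]
By Lemma \ref{annulus}, applied to each neck of $X$,
\[
E(\psi f)\ge\frac14\int_X(\psi f)^2\,dA .
\]
Add these two inequalities, and use $\lambda\le\frac14$, $\phi^2+\psi^2=1$ and the identity
\[
|\nabla(\phi f)|^2+|\nabla(\psi f)|^2=|\nabla f|^2+f^2|\nabla\theta|^2 .
\]
The result is
\[
\lambda\tanh^2\frac L2\int_Xf^2\,dA\le E(f)+\delta^2\int_Xf^2\,dA\le\bigl(\lambda_k(X)+\delta^2\bigr)\int_Xf^2\,dA ,
\]
which is the required bound.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

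We prove the theorem in a form that is uniform in the index.

\begin{theorem}\label{uniform}
Let $0<\epsilon<\frac14$ and $g\ge\max\{2,N(\epsilon)\}$. Then for all $1\le k\le2g-2$,
\[
\sup_{X\in\sM_g}\spg_k(X)\ge\frac14-\epsilon .
\]
\end{theorem}

\begin{proof}
Choose $Y_1,\dots,Y_k$ as follows.
\begin{itemize}
\item If $k\ge g-1$, take $2k-(2g-2)$ copies of $P$ and $2g-2-k$ copies of $Q$.
\item If $k<g-1$, take $k-1$ copies of $P$ and one copy of $P_n$, where $n=2g-1-k>g$.
\end{itemize}
In both cases there are $k$ pieces, each with at least three cusps, and $\sum_i|\chi(Y_i)|=2g-2$. By Lemma \ref{spheres} and \eqref{covers}, every piece has $\bar\lambda_1\ge\frac14-\epsilon$. Proposition \ref{glue} gives
\[
\sup_{X\in\sM_g}\spg_k(X)\ge\Bigl(\frac14-\epsilon\Bigr)\tanh^2\frac L2-\frac{\pi^2}{2L^2}
\]
for every $L>0$. Let $L\to\infty$.
\end{proof}

Theorem \ref{main} follows by taking $k=\eta(g)$ and letting $g\to\infty$, then $\epsilon\to0$.

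\begin{rem*}
For $g-1\le k\le2g-2$ only $P$ and $Q$ occur. In this range the argument does not use Theorem \ref{HM}, and it gives $\sup_{\sM_g}\spg_k\ge\frac14$ in every genus $g\ge2$.
\end{rem*}

\end{document}
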